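\documentclass[a4paper,11pt,leqno]{article}

\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}

\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{exam}[theo]{Example}
\newtheorem{rema}[theo]{Remark}

\numberwithin{equation}{section}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\ord}{ord}

\newcommand{\Fq}{\mathbb{F}_{q}}
\newcommand{\Fqb}{\overline{\mathbb{F}}_{q}}
\newcommand{\Fv}{\mathbb{F}_{v}}
\newcommand{\ks}{K^{\mathrm{sep}}}
\newcommand{\Gg}{G_{K}^{\mathrm{geo}}}
\newcommand{\Gm}{\mathbb{G}_{m}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\TM}{\mathcal{T}_{M}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
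\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\hL}{\widehat{\Lambda}}
\newcommand{\hE}{\widehat{E}}
\newcommand{\mbm}{\mathbf{m}}
\newcommand{\mbn}{\mathbf{n}}
\newcommand{\mbt}{\mathbf{t}}
\newcommand{\vp}{\varphi}

\title{On $v$-adic periods of $t$-motives modulo $v$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $M$ be a rigid analytically trivial or pure $t$-motive over a global function field.
Its $v$-adic periods modulo $v$ define a point of a torsor under the Tannakian Galois group of $M$.
We prove that a subvariety of positive codimension contains this point
only for a set of places $v$ of density zero, with an explicit power saving.
This gives a strong form of the analogue of Rosen's period conjecture for these $t$-motives.
We deduce that the $v$-adic Carlitz--Goss zeta values at the ``odd'' positive integers prime to $p$
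are algebraically independent modulo $v$ along every set of primes of positive density.
\end{abstract}

\tableofcontents

\section{Introduction}
Let $K$ be a function field in one variable of characteristic $p$ with field of constants $\Fq$.
Fix a non-constant element $\theta \in K$ and a variable $t$,
and let $\sigma$ act on functions of $t$ by raising their coefficients to the $q$-th power.
A $t$-motive $M$ over $K$ is described by a matrix $\Phi \in \GL_{r}(K[t,(t-\theta)^{-1}])$.
Let $\Gamma_{M}$ be its Tannakian Galois group and put $g := \dim \Gamma_{M}$.
Papanikolas \cite{Papa} proved that the dimension of the Galois group
is the transcendence degree of the $\infty$-adic periods.
Mishiba \cite{Mish} obtained the same equality for $v$-adic periods, regarded as functions of $t$.
The applications that motivated him, such as a $v$-adic version of the theorem of Chang and Yu \cite{ChYu} on zeta values,
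concern values at $t = \theta$.
For these he conjectured a $v$-adic form of the criterion of Anderson, Brownawell and Papanikolas \cite{ABP}.
For a fixed place $v$ there is recent progress on periods of crystalline type,
by Chang, Wei and Yu \cite{CWY} and by Matsuzuki \cite{Mats}, who uses a $v$-adic criterion of Chen.
Here we let $v$ vary, and show that such periods are as independent as possible already \emph{modulo $v$}.

For $d \geq 1$ put
$$\Pi_{d} := \sigma^{d-1}(\Phi) \cdots \sigma^{2}(\Phi)\, \sigma(\Phi).$$
Let $v$ be a place of $K$ of degree $d$, of good reduction, whose residue field $\Fv$ is generated by $\theta$.
The Frobenius of the reduction of $M$ at $v$ has the matrix $\Pi_{d}\Phi \bmod v$,
and only the last factor degenerates at $t = \theta$.
We call
$$P_{v} := \Pi_{d}(\theta) \bmod v \ \in \GL_{r}(\Fv)$$
the \textit{period matrix of $M$ modulo $v$}.
It is the analogue of the divided crystalline Frobenius modulo $p$.
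The residues of $v$-adic zeta values and the finite multiple zeta values arise in this way (Section \ref{sec_zeta}).
The matrix $P_{v}$ lies on the reduction of a smooth $g$-dimensional $K$-variety $\cP_{M} \subset \GL_{r}$,
the torsor of tensor isomorphisms from $M/(t-\theta)$ to the de Rham realization $\sigma^{*}M/(t-\theta)$.

We say that $M$ is \textit{geometrically full}
if its geometric monodromy group has finite index in $\Gamma_{M}$.
This holds if $M$ is rigid analytically trivial, and also if $M$ is a successive extension of pure $t$-motives
(Proposition \ref{mot_full}).
The main result is the following (see Section \ref{sec_count}).

\begin{theo}\label{int_main}
Let $M$ be a geometrically full $t$-motive over $K$ and
$Z \subset \cP_{M}$ a closed subset of codimension $c \geq 1$.
For every $\varepsilon > 0$, the number of places $v$ of degree $d$
such that $P_{v}$ lies on the reduction of $Z$ is
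$$O\bigl(q^{d\left(\frac{g+1}{g+1+c} + \varepsilon\right)}\bigr).$$
\end{theo}

There are about $q^{d}/d$ places of degree $d$.
Call a set of places \textit{thin} if, for some $\delta > 0$, it has $O(q^{(1-\delta)d})$ elements of degree $d$.
Thin sets have density zero.
Put $\cA_{K} := \prod_{v} \Fv / \bigoplus_{v} \Fv$, where $v$ runs over the places at which $P_{v}$ is defined.

\begin{theo}\label{int_period}
Let $M$ be a geometrically full $t$-motive over $K$.
Then the period map
$$K[\cP_{M}] \rightarrow \cA_{K}; \quad f \mapsto (f(P_{v}))_{v}$$
is injective, so its image has dimension $g$.
If $\Gamma_{M}$ is connected and $f \neq 0$, then the set of $v$ with $f(P_{v}) = 0$ is thin.
\end{theo}

The first assertion is the counterpart modulo $v$ of Papanikolas's theorem.
For motives over $\mathbb{Q}$ the corresponding statement is the $\cA$-valued period conjecture of Rosen \cite[Section 6]{Rose}.
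That conjecture asks for non-vanishing at infinitely many primes,
whereas we obtain it at a set of places of density one when $\Gamma_{M}$ is connected.
The earlier work over function fields known to us treats particular elements of $\cA_{K}$:
finite algebraic numbers \cite{MSU}, finite multiple zeta values \cite{ChMi, Tsui},
and the Fermat quotients which detect Wieferich primes \cite{Thak, CGL}.

Now let $K = \Fq(\theta)$ and $A = \Fq[\theta]$.
For a monic irreducible $v \in A$, let $v'$ be its derivative.
The $v$-adic Carlitz--Goss zeta value at $n \geq 1$ is
$$\zeta_{v}(n) := \sum_{i \geq 0} \ \sum_{\substack{a \in A \text{ monic} \\ \deg a = i,\ v \nmid a}} a^{-n} \ \in A_{v}.$$

\begin{theo}\label{int_zeta}
Let $n_{1}, \dots, n_{s}$ be distinct positive integers, divisible neither by $p$ nor by $q-1$,
and let $Q$ be a non-zero polynomial over $A$ in $s+1$ variables.
For every $\varepsilon > 0$, the number of primes $v$ of degree $d$ with
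$$Q(v', \zeta_{v}(n_{1}), \dots, \zeta_{v}(n_{s})) \equiv 0 \pmod{v}$$
is $O\bigl(q^{d\left(\frac{s+2}{s+3} + \varepsilon\right)}\bigr)$.
In particular, if $q - 1 \nmid n$, then $\zeta_{v}(n)$ is a $v$-adic unit
for all but $O(q^{d(3/4 + \varepsilon)})$ primes $v$ of degree $d$.
\end{theo}

The classical analogue would say that a non-zero polynomial in the Bernoulli numbers $B_{p-3}, B_{p-5}, \dots$
is divisible by $p$ only for a set of primes of density zero (compare \cite[Section 5.2]{Rose}).
Our theorems say nothing about an individual place, and they do not settle Conjecture 6.3 of \cite{Mish}.
We do not claim that the exponents are optimal.

Chebotarev's theorem does not give Theorem \ref{int_main}, because the modulus is the place $v$ itself.
We use an auxiliary function in the manner of Stepanov \cite{Step}.
The matrix $P_{v}$ is a product along a Frobenius orbit of length $d$.
We cut this cycle into two arcs, and use several conjugates of the condition $P_{v} \in Z$ to eliminate one arc.
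What remains is a function of degree much smaller than $q^{d}$ which vanishes at all the places to be counted.
A zero estimate shows that this function is not zero.
Its proof adapts the method of Nesterenko \cite{Nest} and Nishioka \cite{Nish},
and rests on the Galois theory of the formal periods studied by Mishiba,
together with a theorem of Stalder \cite{Stal}.

In Section \ref{sec_mot} we construct $\cP_{M}$ as a part of a groupoid.
Section \ref{sec_zero} contains the zero estimate and Section \ref{sec_count} the proof of Theorem \ref{int_main}.
In Section \ref{sec_crit} we prove Theorem \ref{int_period} and a criterion of ABP type modulo $v$.
Section \ref{sec_zeta} treats zeta values.

\section{Notations and terminology}
\subsection{Table of symbols}
\begin{tabular}{lcp{27em}}
$\bar{k}$, $k^{\mathrm{sep}}$ & := & an algebraic closure and a separable closure of a field $k$ \\
$G_{K}$, $\Gg$ & := & $\Gal(\ks/K)$ and its subgroup $\Gal(\ks/K\Fqb)$ \\
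$k[V]$ & := & the coordinate ring of an affine $k$-scheme $V$ \\
$G^{\circ}$ & := & the identity component of an algebraic group $G$ \\
$\mathbb{C}_{\infty}$ & := & the completed algebraic closure of the completion of $K$ at a pole $\infty$ of $\theta$ \\
$\TT$ & := & the ring of power series in $t$ over $\mathbb{C}_{\infty}$ converging for $|t| \leq 1$
\end{tabular}

\medskip
``Almost all'' means all but finitely many.
Implied constants may depend on $M$, $Z$, $\varepsilon$, the chosen models, and the integer $m$ of Section \ref{sec_zero}.

\subsection{Degrees}
Let $V$ be an integral closed subvariety of dimension $h$ of an affine space.
Let $\mathcal{H}_{V}(N)$ be the dimension of the space of restrictions to $V$ of the polynomials of degree $\leq N$.
Then
\begin{equation}\label{eq_hilb}
\binom{N+h}{h} \leq \mathcal{H}_{V}(N) \leq \deg V \cdot \binom{N+h}{h}.
\end{equation}
The lower bound holds over any field, since $h$ of the coordinates are algebraically independent on $V$.
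The upper bound is due to Chardin \cite{Char}.
We use it, and the next two facts \cite{Hein}, only over an algebraically closed field.
\begin{itemize}
\item If $W \subset V$ is cut out by polynomials of degree $\leq D$,
then the degrees of the components of $W$ of codimension $i$ in $V$ add up to at most $D^{i} \deg V$.
This is B\'ezout's inequality for $i$ general linear combinations of the polynomials.
\item The closure of a linear projection of $V$ has degree at most $\deg V$.
\end{itemize}

Let $X$ be a smooth affine curve over $\Fq$ with function field $K$, on which $\theta$ is regular.
We embed $X$ as a closed subvariety of an affine space so that $\theta$ is one of the coordinates.
A function in $\Fq[X]$ has \textit{degree $\leq D$} if it is the restriction of a polynomial of degree $\leq D$.
These functions form a space of dimension $O(D)$,
and a non-zero one has $O(D)$ zeros and poles on the complete curve, counted with multiplicity.
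For a point $x$ of $X$ with values in an $\Fq$-algebra, we write $x_{i}$
for the point obtained by raising the coordinates of $x$ to the power $q^{i}$.

\section{$t$-motives}\label{sec_mot}

\subsection{The group $\Gamma_{M}$}

\begin{defi}
A \textit{$t$-motive} over $K$ is a free $K[t]$-module $M$ of finite rank together with an isomorphism
$\vp : (\sigma^{*}M)[(t-\theta)^{-1}] \rightarrow M[(t-\theta)^{-1}]$.
\end{defi}

Up to isogeny, $t$-motives form a Tannakian category over $\Fq(t)$ (see \cite{Stal, HaJu}).
Let $\TM$ be the Tannakian subcategory generated by $M$.
Fix a basis $\mbm$ of $M$, written as a column, and define $\Phi$ by $\vp(\sigma^{*}\mbm) = \Phi \mbm$.

We use the place $t = 0$ of $\Fq(t)$ as an auxiliary place.
Since $\Phi \in \GL_{r}(K[\![t]\!])$, there is a matrix $\Psi \in \GL_{r}(\ks[\![t]\!])$ with
$$\sigma(\Psi) = \Phi \Psi$$
(\cite[Theorem 3.25]{Mish}).
The formula $\tau(\Psi) = \Psi \rho(\tau)$ defines a continuous representation
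$\rho : G_{K} \rightarrow \GL_{r}(\Fq[\![t]\!])$, the $t$-adic realization of $M$.
This realization is a fiber functor on $\TM$ over $\Fq(\!(t)\!)$,
and $\Gamma_{M} \subset \GL_{r}$ is its group of tensor automorphisms.

\begin{theo}[Stalder \cite{Stal}]\label{mot_stalder}
The group $\Gamma_{M}$ is the Zariski closure of $\rho(G_{K})$.
\end{theo}

For $\vp$-modules over $K(\!(t)\!)$ the corresponding statement is \cite[Proposition 5.14]{Mish}.
Being the closure of a group of rational points, $\Gamma_{M}$ is smooth (\cite[Lemma 5.12]{Mish}).

\begin{defi}
We call $M$ \textit{geometrically full} if the Zariski closure of $\rho(\Gg)$ has dimension $g = \dim \Gamma_{M}$.
\end{defi}

Recall that $M$ is \textit{rigid analytically trivial}
if $\sigma(\Psi_{\infty}) = \Phi \Psi_{\infty}$ for some $\Psi_{\infty} \in \GL_{r}(\TT)$.
For pure $t$-motives we refer to \cite{HaJu}.

\begin{prop}\label{mot_full}
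A $t$-motive $M$ is geometrically full if it is rigid analytically trivial,
or if it is a successive extension of pure $t$-motives.
\end{prop}

\begin{proof}
In the first case, embed $\ks$ in $\mathbb{C}_{\infty}$.
The matrix $\Psi^{-1}\Psi_{\infty}$ is fixed by $\sigma$, so it lies in $\GL_{r}(\Fq[\![t]\!])$,
and we may take $\Psi = \Psi_{\infty}$.
The decomposition group $D$ at $\infty$ preserves absolute values.
Hence $\rho(D) \subset \GL_{r}(\TT^{\sigma}) = \GL_{r}(\Fq[t])$.
This group is compact and countable, so it is finite.
Since $D \cdot \Gg$ has finite index in $G_{K}$, the group $\rho(\Gg)$ has finite index in $\rho(G_{K})$.

In the second case, let $H$ be the closure of $\rho(\Gg)$.
The Frobenius of $\Fqb/\Fq$ gives an element of $\Gamma_{M}/H$ whose powers are dense.
We must show that it has finite order.
In characteristic $p$ it suffices to show that each of its eigenvalues $\alpha$ in a faithful representation is a root of unity.
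Every irreducible representation of $\Gamma_{M}$ is a subquotient of the realization of
a tensor product of pure $t$-motives and their duals, and such a product is pure.
So there is a pure $t$-motive, with matrix $\Phi'$ say, such that for almost all $v$
the number $\alpha^{d}$, $d = \deg v$, is an eigenvalue of the Frobenius at $v$.
This Frobenius is conjugate to $\sigma^{d-1}(\Phi') \cdots \Phi' \bmod v$.
Its characteristic polynomial has coefficients in $\Fq(t)$.
Its roots are units at the finite places prime to the minimal polynomial of $\theta \bmod v$,
and by purity they all have the same absolute value at $t = \infty$.
Varying $v$, we see that $\alpha$ is a unit at all finite places.
By the product formula it is a unit everywhere, and hence a root of unity.
\end{proof}

\subsection{The groupoid $\cG$}

Put $\omega(M') := M' \otimes_{\Fq[t]} \Fq(t)$ for $M' \in \TM$.
This is a free module over $K \otimes_{\Fq} \Fq(t)$.

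\begin{lemm}
The tensor functor $\omega$ is exact, and hence is a fiber functor.
\end{lemm}

\begin{proof}
Kernels of $t$-motives are the kernels of the underlying modules,
and cokernels are the cokernels of the modules modulo torsion.
So it is enough to show that this torsion is killed by a non-zero element of $\Fq[t]$.
Its support is a finite set $S \subset \bar{K}$,
and the isomorphism $\vp$ gives $S^{q} \smallsetminus \{\theta\} = S \smallsetminus \{\theta\}$.
Suppose that $a \in S$ is transcendental over $\Fq$.
Let $i$ and $j$ be the least and the greatest integers $e$ with $a^{q^{e}} \in S$.
Then $a^{q^{i}} \in S \smallsetminus S^{q}$ and $a^{q^{j+1}} \in S^{q} \smallsetminus S$.
Both must equal $\theta$, which is impossible.
\end{proof}

\begin{prop}\label{mot_groupoid}
There are a smooth affine model $X$ of $K$, an open set $T \subset \Spec \Fq[t]$ with $\theta(X) \subset T$,
and a closed subscheme $\cG \subset T \times X \times X \times \GL_{r}$,
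with fibers denoted by $\cG(t;y,z)$, such that the following hold.
\begin{description}
\item[$(1)$] Over $K \otimes K \otimes \Fq(t)$, the scheme $\cG(t;y,z)$ consists of the matrices $B$ for which
$y^{*}\mbm \mapsto B\, z^{*}\mbm$ extends to a tensor isomorphism $y^{*}\omega \rightarrow z^{*}\omega$.
\item[$(2)$] $\cG$ is smooth of relative dimension $g$ over $T \times X \times X$.
\item[$(3)$] $1 \in \cG(t;y,y)$, $\ \cG(t;y,z)^{-1} = \cG(t;z,y)$, and $\cG(t;x,y)\, \cG(t;y,z) \subset \cG(t;x,z)$.
\item[$(4)$] For some $a \geq 1$ the entries of $(t-\theta)^{a}\Phi^{\pm 1}$ lie in $\Fq[X][t]$,
and $\Phi(t,x) \in \cG(t;x_{1},x)$ wherever $t \neq \theta(x)$.
\end{description}
\end{prop}

\begin{proof}
By \cite[1.12]{Deli}, the tensor isomorphisms in $(1)$ form a groupoid
which is affine and faithfully flat over $K \otimes K \otimes \Fq(t)$.
It is closed in $\GL_{r}$ because $M$ generates $\TM$.
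Its fibers become isomorphic to $\Gamma_{M}$ after a field extension, so it is smooth of relative dimension $g$.
Away from $t = \theta$, the maps $\vp$ form a tensor isomorphism $\sigma^{*}\omega \rightarrow \omega$ with matrix $\Phi$.
Finally, $K \otimes K \otimes \Fq(t)$ is the union of the rings $\Fq[T \times X \times X]$ as $T$ and $X$ shrink,
so the groupoid and these properties spread out.
\end{proof}

For $0 \leq i \leq j$ we put
$$\Phi_{[i,j)}(t,x) := \Phi(t,x_{j-1}) \cdots \Phi(t,x_{i+1})\, \Phi(t,x_{i}) \ \in \cG(t;x_{j},x_{i}).$$
This is defined when $t \neq \theta(x_{e})$ for $i \leq e < j$, and it equals $\Phi_{[0,j-i)}(t,x_{i})$.

\subsection{Periods modulo $v$}

\begin{defi}
Let $\cP$ be the $X$-scheme with fibers $\cG(\theta(x);x,x_{1})$.
Its generic fiber $\cP_{M}$ is the \textit{period torsor} of $M$.
\end{defi}

The $K$-scheme $\cP_{M}$ is smooth of dimension $g$, and it is geometrically connected if $\Gamma_{M}$ is connected.
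Let $x \in X(\mathbb{F}_{q^{d}})$ be a point such that $\theta(x)$ has degree $d$ over $\Fq$.
Then $\theta(x_{0}), \dots, \theta(x_{d-1})$ are distinct and $x_{d} = x$. Hence
$$P(x) := \Phi_{[1,d)}(\theta(x),x)$$
is defined, and $(x,P(x))$ is a point of $\cP$.
The points $(x_{e},P(x_{e}))$ are its Galois conjugates.
If $v$ is the place under $x$, then $P(x)$ is the matrix $P_{v}$ of the introduction.

Let $\cV$ be the set of these places.
It omits only $O(q^{d/2})$ places of degree $d$, and only finitely many places if $K = \Fq(\theta)$.
The \textit{reduction} of a closed set $Z \subset \cP_{M}$ at $v$ is the fiber over $v$ of its closure in $\cP$.

\begin{exam}\label{mot_carlitz}
Let $K = \Fq(\theta)$, and let $C$ be the Carlitz motive, for which $\Phi = t - \theta$.
Then $\Gamma_{C} = \Gm$ (\cite[Example 6.6]{Mish}).
Put $L_{i} := (\theta-\theta^{q}) \cdots (\theta-\theta^{q^{i}})$.
Since $v(t) \equiv \prod_{0 \leq i < d}(t - \theta^{q^{i}}) \pmod{v}$, we have
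$P_{v} \equiv L_{d-1} \equiv v' \pmod{v}$.
\end{exam}

\section{A zero estimate}\label{sec_zero}

In this section $M$ is geometrically full and $m$ is a fixed positive integer.
Let $Y$ be the $\Fq$-scheme of tuples
$$(\mbt, y, z, B_{1}, \dots, B_{m}), \qquad \mbt = (t_{1}, \dots, t_{m}) \in T^{m}, \quad y, z \in X, \quad B_{j} \in \cG(t_{j};y,z).$$
It is smooth over $T^{m} \times X \times X$ of relative dimension $mg$.
We regard it as a locally closed subscheme of an affine space,
using as coordinates the $t_{j}$, the coordinates of $y$ and $z$, and the entries of the $B_{j}$.
For $n \geq 1$ define a rational map $\iota_{n}$ from $T^{m} \times X$ to $Y$ by
$$\iota_{n}(\mbt,z) := \bigl(\mbt,\ z_{n},\ z,\ \Phi_{[0,n)}(t_{1},z), \dots, \Phi_{[0,n)}(t_{m},z)\bigr).$$
Its image lies in a unique irreducible component $Y_{n}$ of $Y$, and $\dim Y_{n} = mg + m + 2$.
We shall show that this image lies in no hypersurface of $Y_{n}$ of small degree.

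\subsection{Zariski density}

Put $\hL_{m} := \Fq(\!(t_{1})\!) \cdots (\!(t_{m})\!)$.
For $h \in \GL_{r}(\Fq[\![t]\!])$ we write $h^{(m)} := (h(t_{1}), \dots, h(t_{m})) \in \GL_{r}^{m}(\hL_{m})$.

\begin{lemm}\label{zero_dense}
Let $H$ be a subgroup of $\GL_{r}(\Fq[\![t]\!])$ whose Zariski closure $G$ has dimension $g$.
Then the Zariski closure of $H^{(m)} := \{h^{(m)} \mid h \in H\}$ has dimension $mg$.
\end{lemm}

\begin{proof}
The group $G$ is smooth. Replacing $H$ by $H \cap G^{\circ}$, we may assume that $G$ is connected.
Then each subgroup $H_{e} := \{h \in H \mid h \equiv 1 \bmod t^{e}\}$ is dense in $G$, since it has finite index in $H$.
Let $G_{j}$ be the base change of $G$ along $t \mapsto t_{j}$.
We show by induction on $m$ that $H^{(m)}$ is dense in $G_{1} \times \cdots \times G_{m}$.
The case $m = 1$ is the hypothesis.

Let $f$ be a regular function on this product which vanishes on $H^{(m)}$.
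Write $f = \sum_{i=1}^{l} u_{i} \otimes w_{i}$,
where the $u_{i}$ are linearly independent functions on $G_{1} \times \cdots \times G_{m-1}$ defined over $\hL_{m-1}$,
and the $w_{i}$ are functions on the last factor defined over $\hL_{m} = \hL_{m-1}(\!(t_{m})\!)$.
Choose $b$ so that each $t_{m}^{b} w_{i}$ is a polynomial in the matrix entries and $\det^{-1}$
with coefficients in $\hL_{m-1}[\![t_{m}]\!]$.
Fix $h \in H$.
For $h' \in hH_{e}$ we have $w_{i}(h'(t_{m})) \equiv w_{i}(h(t_{m})) \bmod t_{m}^{e-b}$, and so
$$\sum_{i} u_{i}(h'^{(m-1)})\, w_{i}(h(t_{m})) \equiv 0 \pmod{t_{m}^{e-b}}.$$
By the induction hypothesis for $H_{e}$,
the vectors $(u_{i}(h'^{(m-1)}))_{i}$ with $h' \in hH_{e}$ span $\hL_{m-1}^{l}$.
Thus $w_{i}(h(t_{m})) \equiv 0 \bmod t_{m}^{e-b}$ for every $e$, that is, $w_{i}(h(t_{m})) = 0$.
As $H$ is dense in $G$, all the $w_{i}$ are zero.
\end{proof}

\subsection{Periodic points}

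Put $\Lambda := \Fq(t_{1}, \dots, t_{m})$.
Let $Y_{\Lambda}$ be the generic fiber of $Y \rightarrow T^{m}$ and $\bar{Y}$ its base change to $\bar{\Lambda}$.
By Proposition \ref{mot_groupoid}, the formula
$$F\bigl(y, z, (B_{j})_{j}\bigr) := \bigl(y_{1},\ z_{1},\ (\Phi(t_{j},y)\, B_{j}\, \Phi(t_{j},z)^{-1})_{j}\bigr)$$
defines a $\Lambda$-morphism to $Y_{\Lambda}$ from the open subset where $\theta(y)$ and $\theta(z)$ differ from all the $t_{j}$.
It is injective on geometric points.
By the dimension, codimension or degree of a scheme-theoretic point we mean that of its closure.
Then $F$ preserves the dimension of points.

\begin{prop}\label{zero_periodic}
Let $\xi$ be a point of $\bar{Y}$ which lies over the generic point of $(X \times X)_{\bar{\Lambda}}$
and is periodic under $F$.
Then $\xi$ has codimension zero.
\end{prop}

\begin{proof}
We may replace $\xi$ by its image in $Y_{\Lambda}$.
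Put $\cK := \Fq(X \times X)$ and $E := \cK(t_{1}, \dots, t_{m})$.
The orbit of $\xi$ is a finite set of points of $\GL_{r}^{m}$ over $E$, all of the same dimension.
Let $I \subset E[\GL_{r}^{m}]$ be its ideal.
We must show that $E[\GL_{r}^{m}]/I$ has dimension at least $mg$.

Put $\hE := \cK^{\mathrm{sep}}(\!(t_{1})\!) \cdots (\!(t_{m})\!)$.
Let $\sigma$ and $\Gal(\cK^{\mathrm{sep}}/\cK)$ act on $\hE$, and on $\hE[\GL_{r}^{m}]$, through the coefficients.
Then $\hE^{\sigma} = \hL_{m}$.
Extend the two embeddings $y, z : K \rightarrow \cK$ to the separable closures.
Let $\Phi_{y}, \Psi_{y} \in \GL_{r}^{m}(\hE)$ be the images under $y$ of $(\Phi(t_{j}))_{j}$ and $(\Psi(t_{j}))_{j}$,
and define $\Phi_{z}, \Psi_{z}$ likewise.
Since $F$ permutes the orbit, the ideal $\widehat{I} := I \cdot \hE[\GL_{r}^{m}]$ is stable under
$$f(B) \mapsto (\sigma f)(\Phi_{y} B \Phi_{z}^{-1}).$$
We have $\sigma(\Psi_{y}) = \Phi_{y}\Psi_{y}$ and $\sigma(\Psi_{z}) = \Phi_{z}\Psi_{z}$.
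Therefore the ideal
$$J := \{ f(\Psi_{y} B \Psi_{z}^{-1}) \mid f \in \widehat{I}\, \}$$
is stable under $\sigma$.
As in \cite[Lemma 4.5]{Mish}, it is then generated by $J_{0} := J \cap \hL_{m}[\GL_{r}^{m}]$.
Indeed, fix a basis of $\hL_{m}[\GL_{r}^{m}]$.
The space $J$ is spanned by its elements $f$ which have minimal support and some coefficient equal to $1$.
For these, $\sigma f - f$ has smaller support and so is zero.

Let $\tau \in \Gg$.
The fields $y(\ks)$ and $z(\ks)$ are linearly disjoint over $\Fqb$.
So there is $\tilde{\tau} \in \Gal(\cK^{\mathrm{sep}}/\cK)$ which acts as $\tau$ on the first and trivially on the second.
It preserves $\widehat{I}$, fixes $\Psi_{z}$, and sends $\Psi_{y}$ to $\Psi_{y}\gamma$, where $\gamma := \rho(\tau)^{(m)}$.
If $f_{0}(B) = f(\Psi_{y} B \Psi_{z}^{-1})$ belongs to $J_{0}$, then $\tilde{\tau}f_{0} = f_{0}$, and hence
$$f_{0}(\gamma^{-1}B) = (\tilde{\tau}f)(\Psi_{y} B \Psi_{z}^{-1}) \in J_{0}.$$
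Thus the zero locus of $J_{0}$, which is not empty, is stable under left translation by $\rho(\Gg)^{(m)}$.
Since $M$ is geometrically full, Lemma \ref{zero_dense} shows that it has dimension at least $mg$.
The zero loci of $J_{0}$, $J$ and $I$ have the same dimension.
\end{proof}

\subsection{The estimate}

\begin{theo}\label{zero_main}
There is a constant $\kappa \geq 1$ with the following property.
Let $R$ be a polynomial over $\Fq$ of degree at most $N$ in the coordinates of $Y$
which does not vanish identically on $Y_{n}$.
If $q^{n} > \kappa N^{mg+1}$, then $R \circ \iota_{n} \neq 0$.
\end{theo}

\begin{proof}
Assume that $R \circ \iota_{n} = 0$.
We prove that $q^{n} = O(N^{mg+1})$, with constants independent of $n$, $N$ and $R$.
We work over $\bar{\Lambda}$ and put $h := mg + 2 = \dim \bar{Y}$.
Let $\eta \in \bar{Y}$ be the generic point of the curve $\iota_{n}(X_{\bar{\Lambda}})$ and $\cO$ the local ring at $\eta$.
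This is a regular local ring of dimension $h - 1$, and $R$ is a non-zero element of its maximal ideal.
We replace $R$ by a polynomial over $\bar{\Lambda}$ of least degree with this property, and $N$ by that degree.
Let $V_{0}$ be the closure, in the affine space, of the component of $\bar{Y}$ containing $\eta$.
There are finitely many possibilities for $V_{0}$.

We view $\Spec \cO$ as the set of points of $\bar{Y}$ whose closure contains $\eta$.
Let $\xi \in \Spec \cO$ have codimension $i$, and let $V$ be its closure in the affine space.
By the choice of $N$, a polynomial of degree $\leq N - 1$ which vanishes on $V$ vanishes on $V_{0}$.
Thus $\mathcal{H}_{V}(N-1) = \mathcal{H}_{V_{0}}(N-1)$, and \eqref{eq_hilb} gives
\begin{equation}\label{eq_lower}
\deg \xi \geq (N/h)^{i}.
\end{equation}

The identity $\Phi(t,z_{n})\, \Phi_{[0,n)}(t,z)\, \Phi(t,z)^{-1} = \Phi_{[0,n)}(t,z_{1})$ shows that $F(\eta) = \eta$.
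Hence $F$ maps $\Spec \cO$ to itself. For $e \geq 0$ put
$$\Sigma_{e} := \{ \xi \in \Spec \cO \mid R \text{ vanishes at } \xi, F(\xi), \dots, F^{e}(\xi) \}.$$
Up to a unit of $\cO$, the function $R \circ F^{e}$ is a polynomial of degree $O_{e}(N)$.
By B\'ezout's inequality, the degrees of the components of $\Sigma_{e}$ of codimension $i$ add up to $O_{e}(N^{i})$.
By \eqref{eq_lower}, the number of components of $\Sigma_{e}$ is therefore at most some integer $\nu(e)$
independent of $n$, $N$ and $R$.

Define $e_{1} := 0$ and $e_{i+1} := e_{i} + \nu(e_{i})$.
Let $i$ be the largest integer such that all points of $\Sigma_{e_{i}}$ have codimension $\geq i$.
We have $1 \leq i \leq h - 1$, because $R \neq 0$ in $\cO$ and $\eta$ lies in every $\Sigma_{e}$.
Then $\Sigma_{e_{i+1}}$ contains a point $\xi_{0}$ of codimension $i$.
The points $\xi_{0}, F(\xi_{0}), \dots, F^{\nu(e_{i})}(\xi_{0})$ lie in $\Sigma_{e_{i}}$ and have codimension $i$,
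so they are generic points of components of $\Sigma_{e_{i}}$.
Two of them coincide.
We obtain a periodic point $\xi \in \Spec \cO$ of codimension $i \geq 1$ with $\deg \xi = O(N^{h-1})$.

By Proposition \ref{zero_periodic}, the closure of $\xi$ does not dominate the surface $(X \times X)_{\bar{\Lambda}}$.
Since it contains $\eta$, its image is dense in the curve $\{(z_{n},z)\}$.
This curve is isomorphic to $X_{\bar{\Lambda}}$, and the coordinate $\theta(y)$ restricts to $\theta(z)^{q^{n}}$ on it.
So its degree is at least $q^{n}$.
Therefore $q^{n} \leq \deg \xi = O(N^{mg+1})$.
\end{proof}

\section{Distribution of the periods modulo $v$}\label{sec_count}

In this section we prove Theorem \ref{int_main}.
We may assume that $Z$ is non-empty, so that $1 \leq c \leq g$.
Let $\cZ$ be the closure of $Z$ in $\cP$, with its reduced structure.
We write its points as $(x,P)$.

\begin{lemm}\label{cnt_basis}
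After shrinking $X$, the following holds.
For each $N \geq 1$ there is a set $\mathfrak{B}_{N} \subset \Fq[\cZ]$ of $O(N^{g-c})$ functions such that
every monomial of degree $\leq N$ in the entries of $P$ is equal on $\cZ$ to a sum
$\sum_{b \in \mathfrak{B}_{N}} f_{b}(x)\, b$, with $f_{b} \in \Fq[X]$ of degree $O(N)$.
\end{lemm}

\begin{proof}
By Noether normalization, $K[Z]$ is a finite module over a polynomial ring $K[u_{1}, \dots, u_{g-c}]$.
Choose generators $b_{1} = 1, b_{2}, \dots, b_{l}$.
Express the product of each entry of $P$ with each $b_{j}$ in terms of these generators.
Shrink $X$ so that the $u_{i}$ and $b_{j}$ are regular on $\cZ$
and the finitely many elements of $K$ in these expressions are regular on $X$.
By induction on $N$, a monomial of degree $\leq N$ is a combination of the functions $u^{\alpha}b_{j}$ with $|\alpha| = O(N)$,
with coefficients of degree $O(N)$.
\end{proof}

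We fix such an $X$ and an integer $m \geq 1$. Let $\kappa$ be the constant of Theorem \ref{zero_main}.
For large $d$ put
$$N := \Bigl\lceil (d^{2}q^{d})^{1/(m(g+c+1)+2)} \Bigr\rceil.$$
Let $n$ and $\ell$ be the least integers with $q^{n} > \kappa N^{mg+1}$ and $q^{\ell} \geq d^{2}N$, and put $k := d - n$.
Then
\begin{equation}\label{eq_param}
q^{n} \asymp N^{mg+1}, \qquad q^{k} \asymp d^{-2} N^{m(c+1)+1}, \qquad q^{\ell} \asymp d^{2}N.
\end{equation}
In particular $m\ell < k < d$ for large $d$.
The two arcs mentioned in the introduction have lengths $k$ and $n$.

\subsection{The auxiliary polynomial}

Consider the tuples $(y, P_{1}, \dots, P_{m})$ over $\Fqb$ such that
\begin{equation}\label{eq_adm}
\theta(y_{0}), \dots, \theta(y_{k-1}) \text{ are distinct, and } (y_{j\ell}, P_{j}) \in \cZ \text{ for } 1 \leq j \leq m.
\end{equation}
To such a tuple we attach the point $\psi(y, P_{1}, \dots, P_{m}) := (\mbt, y, y_{k}, B_{1}, \dots, B_{m})$, where
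$$t_{j} := \theta(y_{j\ell}), \qquad
B_{j} := \Phi_{[0,j\ell)}(t_{j},y)^{-1}\, P_{j}\, \Phi_{[j\ell+1,k)}(t_{j},y)^{-1}.$$

\begin{prop}\label{cnt_aux}
For large $d$ there is a polynomial $R$ over $\Fq$ of degree at most $N$ in the coordinates of $Y$
which vanishes at all the points $\psi(y, P_{1}, \dots, P_{m})$ but not identically on $Y_{n}$.
\end{prop}

\begin{proof}
Put
$$D(y) := \prod_{j=1}^{m} \ \prod_{\substack{0 \leq i < k \\ i \neq j\ell}} (\theta(y_{j\ell}) - \theta(y_{i}))^{a}.$$
This function has degree $O(dq^{k})$, and it is non-zero under \eqref{eq_adm}.
After multiplication by $D(y)$, each coordinate of $\psi$ becomes a polynomial of degree $\leq 1$ in the entries of the $P_{j}$,
whose coefficients are functions of $y$ of degree $O(dq^{k})$.
Hence, if $\deg R \leq N$, then $D^{N} \cdot (R \circ \psi)$ is a polynomial of degree $\leq N$ in these entries,
with coefficients of degree $O(dNq^{k})$.
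Apply Lemma \ref{cnt_basis} at each point $(y_{j\ell},P_{j})$, using one fixed expansion for each monomial.
Since $j\ell < k$, we get
$$D^{N} \cdot (R \circ \psi) = \sum_{\mathbf{b} = (b_{1}, \dots, b_{m}) \in \mathfrak{B}_{N}^{m}}
f_{\mathbf{b}}(y) \prod_{j=1}^{m} b_{j}(y_{j\ell},P_{j}),$$
where $f_{\mathbf{b}} \in \Fq[X]$ has degree $O(dNq^{k})$ and depends $\Fq$-linearly on $R$.
By \eqref{eq_param}, the vanishing of all the $f_{\mathbf{b}}$ amounts to
$$O\bigl(N^{m(g-c)} \cdot dNq^{k}\bigr) = O\bigl(d^{-1}N^{mg+m+2}\bigr)$$
linear conditions on $R$.
By \eqref{eq_hilb}, the restrictions to $Y_{n}$ of the polynomials of degree $\leq N$
form a space of dimension at least $N^{mg+m+2}/(mg+m+2)!$.
For large $d$ this exceeds the number of conditions.
\end{proof}

\subsection{Proof of Theorem \ref{int_main}}

Let $R$ be as in Proposition \ref{cnt_aux}, and put
$$f(\mbt,z) := R(\iota_{n}(\mbt,z)) \prod_{j=1}^{m} \prod_{i=0}^{n-1} (t_{j} - \theta(z_{i}))^{aN} \ \in \Fq[X][t_{1}, \dots, t_{m}].$$
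By Theorem \ref{zero_main} we have $f \neq 0$.
Write $f = \sum_{\alpha} f_{\alpha}(z)\, t_{1}^{\alpha_{1}} \cdots t_{m}^{\alpha_{m}}$.
Here $\alpha_{j} = O(dN)$, and $f_{\alpha}$ has degree $O(Nq^{n})$.
Substituting $t_{j} = \theta(z_{n+j\ell})$, we obtain
$$\tilde{f} := \sum_{\alpha} f_{\alpha}\, \theta^{\,q^{n}(\alpha_{1}q^{\ell} + \cdots + \alpha_{m}q^{m\ell})} \ \in \Fq[X].$$

We claim that $\tilde{f} \neq 0$ for large $d$.
Since $q^{\ell} \geq d^{2}N$, all the $\alpha_{j}$ are smaller than $q^{\ell}$.
So the exponents of $\theta$ in this sum are distinct multiples of $q^{n+\ell}$.
At a pole of $\theta$, the order of a non-zero $f_{\alpha}$ has absolute value $O(Nq^{n})$, which is less than $q^{n+\ell}/2$.
The non-zero terms therefore have distinct orders at this pole, and the claim follows.

Let $S$ be the set of $x \in X(\mathbb{F}_{q^{d}})$ such that $\theta(x)$ has degree $d$ and $(x,P(x)) \in \cZ$.
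Take $x \in S$.
Since $\cZ$ is defined over $\Fq$, it contains every conjugate $(x_{e},P(x_{e}))$.
So the tuple $(x, P(x_{\ell}), \dots, P(x_{m\ell}))$ satisfies \eqref{eq_adm}.
For $e < k$ and $t = \theta(x_{e})$, the equality $x_{d} = x$ gives
$$P(x_{e}) = \Phi_{[e+1,e+d)}(t,x) = \Phi_{[0,e)}(t,x)\ \Phi_{[k,d)}(t,x)\ \Phi_{[e+1,k)}(t,x).$$
Put $z := x_{k}$. Then $z_{n} = x$ and $\Phi_{[k,d)}(t,x) = \Phi_{[0,n)}(t,z)$. Consequently
$$\psi(x, P(x_{\ell}), \dots, P(x_{m\ell})) = \iota_{n}(\mbt,z), \qquad t_{j} = \theta(x_{j\ell}) = \theta(z_{n+j\ell}).$$
The polynomial $R$ vanishes at this point, so $\tilde{f}(x_{k}) = 0$.

The map $x \mapsto x_{k}$ is injective, and $\tilde{f}$ is a non-zero function of degree $O(dNq^{n+m\ell})$.
By \eqref{eq_param},
$$\# S = O\bigl(d^{2m+1}N^{m(g+1)+2}\bigr)
= O\Bigl(d^{2m+3}\, q^{\,d \cdot \frac{m(g+1)+2}{m(g+c+1)+2}}\Bigr).$$
The fraction in the exponent tends to $(g+1)/(g+c+1)$ as $m \rightarrow \infty$.
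Choosing $m$ large in terms of $\varepsilon$ completes the proof. \qed

\begin{rema}
The theorem fails if the hypothesis on $M$ is dropped.
Let $U$ be the companion matrix of $\lambda(\lambda-1)(\lambda-t) - 1 \in \Fq[t][\lambda]$,
and put $\Phi := U \oplus (1-U) \in \GL_{6}(\Fq[t])$.
Then $\cP_{M}$ is the Zariski closure of the group generated by $\Phi(\theta)$, and $P_{v} = \Phi(\theta)^{d-1} \bmod v$.
Let $Z$ be the locus where the two blocks add up to $1$.
For an eigenvalue $\lambda$ of $U$, neither $\lambda$ nor $1 - \lambda$ is a root of unity.
By the linear independence of characters, $Z$ contains no component of $\cP_{M}$.
But $P_{v}$ lies on $Z$ whenever $d - 1$ is a power of $p$.
\end{rema}

\section{A criterion modulo $v$}\label{sec_crit}

In this section $M$ is geometrically full.
For $f \in K[\cP_{M}]$, the value $f(P_{v}) \in \Fv$ is defined for almost all $v \in \cV$.

\begin{proof}[Proof of Theorem \ref{int_period}]
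Let $f \neq 0$.
Since $\cP_{M}$ is smooth, it has a connected component $\cP'$ in which the zero locus of $f$ has positive codimension.
By Theorem \ref{int_main}, the places for which $P_{v}$ lies on $\cP'$ and $f(P_{v}) = 0$ form a thin set.
If $\Gamma_{M}$ is connected, then $\cP' = \cP_{M}$ and we are done.
In general it suffices to show that $P_{v}$ lies on $\cP'$ for a set of places of positive Dirichlet density.

Let $K'/K$ be the finite Galois extension cut out by $G_{K} \rightarrow \Gamma_{M}/\Gamma_{M}^{\circ}$, and $\Delta$ its group.
The module $M' := K'[t]$ with $\vp = \sigma$ is a $t$-motive over $K$,
and its realization is the regular representation of $\Delta$.
By Theorem \ref{mot_stalder}, the projection $\Gamma_{M \oplus M'} \rightarrow \Gamma_{M}$ is an isomorphism.
Hence $M' \in \TM$ and $\Gamma_{M'} = \Gamma_{M}/\Gamma_{M}^{\circ}$.
The restriction map $\cP_{M} \rightarrow \cP_{M'}$ is therefore surjective with geometrically connected fibers.
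It is compatible with the points $P_{v}$ for almost all $v$, since these are given by $\vp^{d-1}$.

For $M'$ the map $\vp$ is invertible at $t = \theta$.
Composition with it embeds $\cP_{M'}$ in the scheme of algebra automorphisms of $K'/K$ which commute with $\Delta$.
Both schemes are finite \'etale of degree $\# \Delta$, so they coincide.
The second is $\Delta$ with the Galois action by conjugation,
and its closed points are the conjugacy classes of $\Delta$.
Thus the components of $\cP_{M}$ correspond to these classes.
The point $P_{v}$ is sent to $\vp^{d}$, the $q^{d}$-th power map of the reduction of $K'$ at $v$.
So it lies on the component of the Frobenius class of $v$.
Chebotarev's theorem for $K'/K$ finishes the proof.
\end{proof}

The criterion of \cite{ABP}, and Conjecture 6.3 of \cite{Mish}, lift a relation at $t = \theta$ to an identity in $t$.
The following statement does this for congruences.

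\begin{coro}\label{crit_lift}
Assume that $\Gamma_{M}$ is connected. For $Q \in K[\GL_{r}]$ the following are equivalent:
\begin{description}
\item[$(1)$] the set of $v \in \cV$ with $Q(P_{v}) = 0$ is not thin;
\item[$(2)$] $Q(P_{v}) = 0$ for almost all $v \in \cV$;
\item[$(3)$] there is $\widetilde{Q} \in K[t][\GL_{r}]$ with $\widetilde{Q}|_{t=\theta} = Q$ such that
$\widetilde{Q}(\Pi_{\deg v})$ reduces to zero in $\Fv(t)$ for almost all $v$.
\end{description}
\end{coro}

\begin{proof}
Clearly $(3) \Rightarrow (2) \Rightarrow (1)$.
If $(1)$ holds, then $Q$ lies in the ideal of $\cP_{M}$ by Theorem \ref{int_period}.
This ideal is the image under $t \mapsto \theta$ of the ideal of $\cG(t;x,x_{1})$ over $K \otimes \Fq(t)$.
Lift $Q$ to the latter ideal, and multiply the lift by $b(t)/b(\theta)$, where $b \in \Fq[t]$ is a common denominator.
The result satisfies $(3)$, since $\Phi_{[1,d)}(t,x) \in \cG(t;x,x_{1})$ for $x \in X(\mathbb{F}_{q^{d}})$.
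\end{proof}

Congruences modulo higher powers of $v$ behave in the same way.

\begin{coro}\label{crit_val}
Assume that $K = \Fq(\theta)$ and that $\Gamma_{M}$ is connected.
For $Q \in K[y][\GL_{r}]$ put $Q_{d} := Q(\theta^{q^{d}}, \Pi_{d}(\theta)) \in K$.
Unless $Q_{d} = 0$ for all $d \geq 1$, there is an integer $\nu \geq 0$ such that
$\ord_{v} Q_{\deg v} \geq \nu$ for almost all $v$, with equality outside a thin set.
\end{coro}

\begin{proof}
Regard $X$ as an open subset of the affine line.
The pairs $(y,B)$ with $y \in X_{K}$ and $B \in \cG(\theta;y,\theta^{q})$
form an affine scheme which is smooth over $X_{K}$ with geometrically connected fibers.
Its coordinate ring is a noetherian domain, and its quotient by $y - \theta$ is $K[\cP_{M}]$.
Each pair $(\theta^{q^{d}},\Pi_{d}(\theta))$ is a $K$-valued point of this scheme.
If some $Q_{d}$ is non-zero, we can write $Q = (y-\theta)^{\nu}Q'$ in this ring,
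where $Q'$ has non-zero image $f$ in $K[\cP_{M}]$.
For almost all $v$, with $d = \deg v$, the value $Q'(\theta^{q^{d}},\Pi_{d}(\theta))$ is $v$-integral and reduces to $f(P_{v})$.
Since $\ord_{v}(\theta^{q^{d}} - \theta) = 1$, the assertion follows from Theorem \ref{int_period}.
\end{proof}

\section{Algebraic independence of zeta values modulo $v$}\label{sec_zeta}

In this section $K = \Fq(\theta)$ and $A = \Fq[\theta]$.
Let $S_{i}(n)$ be the sum of $a^{-n}$ over the monic $a \in A$ of degree $i$.
For a tuple $\mbn = (n_{1}, \dots, n_{s})$ of positive integers put
$$S_{<d}(\mbn) := \sum_{d > i_{1} > \cdots > i_{s} \geq 0} S_{i_{1}}(n_{1}) \cdots S_{i_{s}}(n_{s}).$$
The \textit{finite multiple zeta value} of index $\mbn$ is $(S_{<\deg v}(\mbn) \bmod v)_{v} \in \cA_{K}$ (see \cite{ChMi}).

We use the construction of Anderson and Thakur \cite{AnTh1, AnTh2}.
For each $n \geq 1$ they give a polynomial $H_{n} \in A[t]$, of degree less than $nq/(q-1)$ in $\theta$,
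and a non-zero $\gamma_{n} \in A$, such that
\begin{equation}\label{eq_AT}
(\sigma^{i}H_{n})(\theta) = \gamma_{n} L_{i}^{n} S_{i}(n) \qquad (i \geq 0).
\end{equation}
(They index this polynomial by $n-1$.)
Put $w_{j} := n_{1} + \cdots + n_{j}$ and $w_{0} := 0$.
Let $M_{\mbn}$ be the $t$-motive whose matrix $\Phi$, indexed by $0, \dots, s$, has the entries
$$\Phi_{j,j} = (t-\theta)^{-w_{j}}, \qquad \Phi_{j-1,j} = H_{n_{j}} (t-\theta)^{-w_{j}},$$
and zeros elsewhere.
Put $\lambda_{i} := \prod_{e=1}^{i}(t-\theta^{q^{e}})^{-1}$, and let $u_{d}$ be the column with $j$-th entry
$$\lambda_{d-1}^{w_{j}} \sum_{d > i_{j+1} > \cdots > i_{s} \geq 0} \ \prod_{e=j+1}^{s} \sigma^{i_{e}}(H_{n_{e}})\, \lambda_{i_{e}}^{n_{e}},$$
the sum being $1$ for $j = s$.
Separating the terms with $i_{j+1} = d$ gives $u_{d+1} = \sigma^{d}(\Phi)\, u_{d}$ for $d \geq 1$.
Hence $u_{d} = \Pi_{d}u_{1}$, and $u_{1}$ has entries in $A[t]$.
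By \eqref{eq_AT}, the $0$-th entry of $u_{d}(\theta)$ is $\gamma_{n_{1}} \cdots \gamma_{n_{s}} S_{<d}(\mbn)$.
So $S_{<d}(\mbn)$ is a $K$-linear combination of entries of $\Pi_{d}(\theta)$, with coefficients independent of $d$.

\begin{lemm}\label{zeta_conn}
Let $M$ be the direct sum of $C$ and finitely many of the $M_{\mbn}$.
Then $M$ is rigid analytically trivial and $\Gamma_{M}$ is connected.
\end{lemm}

\begin{proof}
The motive $C$ is rigid analytically trivial, and $\sigma - 1$ is surjective on $\TT$.
So we can solve $\sigma(\Psi) = \Phi\Psi$ by a matrix in $\GL_{r}(\TT)$ with upper triangular blocks,
whose diagonal entries are powers of a trivialization of $C$.
It follows that $\Gamma_{M} \subset U \rtimes \Gm$.
Here $U$ is the product of the unitriangular groups of the blocks,
and $\chi \in \Gm$ acts as $\chi$ on $C$ and as $\mathrm{diag}(\chi^{-w_{j}})$ on $M_{\mbn}$.
The projection $\Gamma_{M} \rightarrow \Gamma_{C} = \Gm$ is surjective.
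Over an algebraic closure, $\Gamma_{M}$ therefore contains a conjugate of $\Gm$.
Since $w_{0} < w_{1} < \cdots$, this torus contracts $U$ to the identity.
So every point of $\Gamma_{M} \cap U$ lies in $\Gamma_{M}^{\circ}$, and $\Gamma_{M}$ is connected.
\end{proof}

Proposition \ref{mot_full} and Theorem \ref{int_period} now give the following.

\begin{theo}
A polynomial over $K$ in finite multiple zeta values either is zero in $\cA_{K}$,
or has non-zero $v$-component for all $v$ outside a thin set.
\end{theo}

\begin{proof}[Proof of Theorem \ref{int_zeta}]
Let $v$ have degree $d$, and assume that $q - 1 \nmid n$.
The monic polynomials of a given degree $i \geq d$ are equally distributed modulo $v$,
and $\sum_{x \in \Fv^{\times}} x^{-n} = 0$. Hence
\begin{equation}\label{eq_cong}
\zeta_{v}(n) \equiv S_{<d}(n) \pmod{v}.
\end{equation}

Put $M := C \oplus M_{(n_{1})} \oplus \cdots \oplus M_{(n_{s})}$.
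Let $W \cong \Gm \times \mathbb{A}^{s}$ be the closed subvariety of $\GL_{2s+1}$ formed by the matrices
$$(\beta_{0}) \oplus \bigoplus_{j=1}^{s} \begin{bmatrix} 1 & \beta_{j} \\ 0 & \beta_{0}^{-n_{j}} \end{bmatrix}.$$
By the computation above, $\Pi_{d}(\theta)$ is the point of $W$ with
$\beta_{0} = L_{d-1}$ and $\beta_{j} = \gamma_{n_{j}}(S_{<d}(n_{j}) - 1)$.
By Example \ref{mot_carlitz} and \eqref{eq_cong}, the coordinates of $P_{v}$ are the residues of
\begin{equation}\label{eq_coord}
v', \quad \gamma_{n_{1}}(\zeta_{v}(n_{1}) - 1), \quad \dots, \quad \gamma_{n_{s}}(\zeta_{v}(n_{s}) - 1).
\end{equation}
Theorem \ref{int_period} shows that $\cP_{M} \subset W$.

We next show that $g \geq s + 1$. Consider the entire functions
$$\Omega := (-\theta)^{-q/(q-1)} \prod_{i \geq 1} \Bigl(1 - \frac{t}{\theta^{q^{i}}}\Bigr), \qquad
b_{j} := -\sum_{i \geq 1} \sigma^{i}(H_{n_{j}}\Omega^{n_{j}})$$
of \cite{AnTh2}, and let $\Psi'$ be the point of $W$ with coordinates $(\Omega^{-1}, b_{1}, \dots, b_{s})$.
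From $\sigma(\Omega) = \Omega/(t-\theta^{q})$ we get $\sigma(\Psi') = \sigma(\Phi)\Psi'$.
So $\Psi_{\infty} := \Phi^{-1}\Psi'$ is a rigid analytic trivialization of $M$.
Up to sign, $\Omega(\theta)^{-1}$ is the Carlitz period $\tilde{\pi}$.
By \eqref{eq_AT},
$$b_{j}(\theta) = -\gamma_{n_{j}} \Omega(\theta)^{n_{j}} (\zeta(n_{j}) - 1),$$
where $\zeta(n) = \sum_{i \geq 0} S_{i}(n) \in \mathbb{C}_{\infty}$.
Chang and Yu \cite{ChYu} proved that $\tilde{\pi}, \zeta(n_{1}), \dots, \zeta(n_{s})$ are algebraically independent over $K$.
Hence $\Omega, b_{1}, \dots, b_{s}$ are algebraically independent over $K(t)$,
since a relation with coprime coefficients in $K[t]$ would specialize to a non-trivial relation at $t = \theta$.
On the other hand, $M' \mapsto (M' \otimes \Frac \TT)^{\vp}$ is a fiber functor on $\TM$ over $\Fq(t)$ (see \cite{Papa, HaJu}).
Its tensor isomorphisms with $M' \mapsto M' \otimes K(t)$ form a $K(t)$-scheme of dimension $g$,
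and $\Psi_{\infty}$ is a point of this scheme.
Therefore $g \geq s + 1$.

It follows that $\cP_{M} = W$ and $g = s + 1$.
By \eqref{eq_coord}, the polynomial $Q$ defines a non-zero function on $\cP_{M}$.
Theorem \ref{int_main} with $c = 1$ gives the first assertion.
The second follows from the case $s = 1$ and the identity $\zeta_{v}(pn) = \zeta_{v}(n)^{p}$.
\end{proof}

\begin{rema}
Let $q - 1 \nmid n$ and $q^{d} - 1 > n$.
By \eqref{eq_cong}, $\zeta_{v}(n)$ is congruent modulo $v$ to the Bernoulli--Goss number $\zeta(-(q^{d}-1-n)) \in A$.
Goss and Sinnott \cite{GoSi} showed that $v$ divides this number exactly when the corresponding eigenspace
of the $p$-part of the class group of the $v$-th Carlitz cyclotomic field is non-zero.
So for each such $n$, this eigenspace vanishes for all but $O(q^{d(3/4+\varepsilon)})$ primes $v$ of degree $d$.
\end{rema}

\begin{thebibliography}{99}

\bibitem{ABP} G.~W. Anderson, W.~D. Brownawell and M.~A. Papanikolas,
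\textit{Determination of the algebraic relations among special $\Gamma$-values in positive characteristic},
Ann. of Math. \textbf{160} (2004), 237--313.

\bibitem{AnTh1} G.~W. Anderson and D.~S. Thakur,
\textit{Tensor powers of the Carlitz module and zeta values},
Ann. of Math. \textbf{132} (1990), 159--191.

\bibitem{AnTh2} G.~W. Anderson and D.~S. Thakur,
\textit{Multizeta values for $\Fq[t]$, their period interpretation, and relations between them},
Int. Math. Res. Not. (2009), 2038--2055.

\bibitem{CGL} X. Caruso, Q. Gazda and A. Lucas,
\textit{Wieferich primes for Drinfeld modules}, arXiv:2412.11588.

\bibitem{ChMi} C.-Y. Chang and Y. Mishiba,
\textit{On finite Carlitz multiple polylogarithms}, arXiv:1611.02822.

\bibitem{CWY} C.-Y. Chang, F.-T. Wei and J. Yu,
\textit{$v$-adic periods of Carlitz motives and Chowla--Selberg formula revisited}, arXiv:2407.15024.

\bibitem{ChYu} C.-Y. Chang and J. Yu,
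\textit{Determination of algebraic relations among special zeta values in positive characteristic},
Adv. Math. \textbf{216} (2007), 321--345.

\bibitem{Char} M. Chardin,
\textit{Une majoration de la fonction de Hilbert et ses cons\'equences pour l'interpolation alg\'ebrique},
Bull. Soc. Math. France \textbf{117} (1989), 305--318.

\bibitem{Deli} P. Deligne,
\textit{Cat\'egories tannakiennes}, The Grothendieck Festschrift II, Birkh\"auser, 1990, 111--195.

\bibitem{GoSi} D. Goss and W. Sinnott,
\textit{Class-groups of function fields}, Duke Math. J. \textbf{52} (1985), 507--516.

\bibitem{HaJu} U. Hartl and A.-K. Juschka,
\textit{Pink's theory of Hodge structures and the Hodge conjecture over function fields},
in: $t$-motives: Hodge structures, transcendence and other motivic aspects, EMS, 2020; arXiv:1607.01412.

\bibitem{Hein} J. Heintz,
\textit{Definability and fast quantifier elimination in algebraically closed fields},
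Theoret. Comput. Sci. \textbf{24} (1983), 239--277.

\bibitem{Mats} D. Matsuzuki,
\textit{Algebraic independence of $v$-adic Carlitz multiple polylogarithms via period interpretations}, arXiv:2611.25267.

\bibitem{MSU} D. Matsuzuki, H. Sakamoto and J. Ueki,
\textit{Positive characteristic analogues of finite algebraic numbers}, arXiv:2601.21209.

\bibitem{Mish} Y. Mishiba,
\textit{On $v$-adic periods of $t$-motives}, J. Number Theory \textbf{132} (2012); arXiv:1105.6243.

\bibitem{Nest} Yu.~V. Nesterenko,
\textit{Estimates for the number of zeros of functions of certain classes},
Acta Arith. \textbf{53} (1989), 29--46.

\bibitem{Nish} Ku. Nishioka,
\textit{Mahler functions and transcendence}, Lecture Notes in Math. \textbf{1631}, Springer, 1996.

\bibitem{Papa} M.~A. Papanikolas,
\textit{Tannakian duality for Anderson--Drinfeld motives and algebraic independence of Carlitz logarithms},
Invent. Math. \textbf{171} (2008), 123--174.

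\bibitem{Rose} J. Rosen,
\textit{Sequential periods of the crystalline Frobenius}, arXiv:1805.01885.

\bibitem{Stal} N. Stalder,
\textit{The semisimplicity conjecture for $A$-motives},
Compos. Math. \textbf{146} (2010), 561--598.

\bibitem{Step} S.~A. Stepanov,
\textit{On the number of points of a hyperelliptic curve over a finite prime field},
Izv. Akad. Nauk SSSR Ser. Mat. \textbf{33} (1969), 1171--1181.

\bibitem{Thak} D.~S. Thakur,
\textit{Fermat versus Wilson congruences, arithmetic derivatives and zeta values},
Finite Fields Appl. \textbf{32} (2015), 192--206.

\bibitem{Tsui} H.-C. Tsui,
\textit{Multiple zeta values in positive characteristic: a Kaneko--Zagier-type conjecture}, arXiv:2609.37450.

\end{thebibliography}

\end{document}
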